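\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\e}{{\rm e}}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\pbar}{\overline{\psi}}
\newcommand{\leg}[2]{\big(\tfrac{#1}{#2}\big)}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Partial sums of the Legendre symbol and class numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a linear inequality between partial sums of the Legendre symbol can hold for all large primes in an arithmetic progression only if it comes from the positivity of class numbers. This answers a question of Berndt, and yields the complete list of intervals, with real endpoints, over which there is a class number formula.
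\end{abstract}

\maketitle

\section{Introduction}

The distribution of the quadratic residues modulo an odd prime $p$ is described by the sums
\[
S_p(\alpha):=\sum_{0<n\leq \alpha p}\Big(\frac np\Big)\qquad(0\leq\alpha\leq1),
\]
which we extend to all real $\alpha$ with period $1$. Dirichlet showed that if $p\equiv3\pmod4$ and $p>3$ then $S_p(\frac12)=(2-\leg2p)h(-p)$, where $h(D)$ is the class number of discriminant $D$. In particular $S_p(\frac12)>0$. Many inequalities of this kind have since been found. For instance, for the same primes,
\[
S_p(\tfrac25)-S_p(\tfrac15)=\tfrac12h(-5p)>0.
\]

Berndt \cite{Be} gave a systematic account of these results in 1976, and added new ones. A sum over an interval with rational endpoints is always a linear combination of values of $L$-functions at $1$. When only real characters occur these values are class numbers, and one can look at the signs of their coefficients. When a non-real character occurs the method says nothing. Berndt asked whether the cases with real characters are the only ones in which there can be a theorem on the sign of the sum. We will show that they are, even if one allows irrational endpoints and arbitrary linear combinations.

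By a \emph{progression} $\cC$ we mean the set of primes in a reduced residue class whose modulus is divisible by $8$. A \emph{positive proportion} of $\cC$ is a subset of positive lower relative density. Given real numbers $c_1,\dots,c_s,\alpha_1,\dots,\alpha_s$, put
\[
\Lambda_p:=c_1S_p(\alpha_1)+\dots+c_sS_p(\alpha_s).
\]
We say that $\Lambda_p$ has a \emph{class number formula} on $\cC$ if
\begin{equation}\label{cnf}
\Lambda_p=\sum_r\gamma_r\,h(-rp)\qquad\text{for all large }p\in\cC,
\end{equation}
where the sum is finite, the real numbers $\gamma_r$ do not depend on $p$, and each $-rp$ is a fundamental discriminant.

\begin{thm}\label{thm1}
There is an integer $m$, depending only on $\alpha_1,\dots,\alpha_s$, such that on each progression $\cC$ with modulus divisible by $m$ exactly one of the following holds.
\begin{itemize}
\item[(i)] $\Lambda_p$ has a class number formula in which every $\gamma_r\geq0$, or every $\gamma_r\leq0$.
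\item[(ii)] For each non-empty open interval $I\subset\mathbb R$, we have $\Lambda_p/\sqrt p\in I$ for a positive proportion of $p\in\cC$.
\end{itemize}
\end{thm}

For example, we can say exactly how far Dirichlet's inequality extends.

\begin{cor}\label{cor1}
Let $0<\alpha\leq\frac12$. We have $S_p(\alpha)\geq0$ for all large primes $p\equiv3\pmod4$ if and only if
\[
\alpha\in\big\{\tfrac14,\tfrac3{10},\tfrac13,\tfrac38,\tfrac25,\tfrac5{12},\tfrac12\big\},
\]
and for all large primes $p\equiv1\pmod4$ if and only if $\alpha\in\{\frac1{12},\frac16,\frac14,\frac13,\frac12\}$. In either case, for every other $\alpha$ we have $S_p(\alpha)<0$ for a positive proportion of these primes.
\end{cor}

Theorem \ref{thm1} makes it natural to ask which intervals carry a class number formula. Apart from those in \cite{Be}, examples were collected by Berndt and Chowla \cite{BC}, Johnson and Mitchell \cite{JM}, and Hudson and Williams \cite{HW}. Our next result gives all of them. Fractions are written in lowest terms, and congruences between real numbers are modulo $1$.

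\begin{thm}\label{thm2}
Let $\alpha\not\equiv\beta$ be real numbers, and let $\cC$ be a progression with modulus divisible by $840$. Then $S_p(\beta)-S_p(\alpha)$ has a class number formula on $\cC$ if and only if one of the following holds, possibly after interchanging $\alpha$ and $\beta$.

When $p\equiv3\pmod4$:
\begin{itemize}
\item[(a)] $\beta\equiv-\alpha$;
\item[(b)] each of $\alpha,\beta$ has denominator dividing $24$ or $10$;
\item[(c)] $p\equiv3\pmod8$, $\alpha$ has denominator $7$ or $9$, and $\beta\equiv\frac12\pm2\alpha$.
\end{itemize}

When $p\equiv1\pmod4$:
\begin{itemize}
\item[(d)] both $\alpha$ and $\beta$ have denominator dividing $24$;
\item[(e)] $\alpha$ has denominator $16$ or $48$, and $\beta\equiv\frac12-\alpha$;
\item[(f)] $\alpha$ has denominator $15,20,30,40,60$ or $120$, and $\beta\equiv71\alpha$;
\item[(g)] $(\alpha,\beta)=(\frac a5,\frac{a'}{30})$ with $a'\equiv a,\,a,\,3a,\,2a\pmod5$, or $(\alpha,\beta)=(\frac a{15},\frac{a'}{20})$ with $a'\equiv3a,\,3a,\,a,\,4a\pmod5$, according as $p\equiv1,5,13,17\pmod{24}$;
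\item[(h)] $p\equiv5\pmod8$, $\alpha$ has denominator $7$ and $\beta\equiv\frac12+2\alpha$; or $p\equiv1\pmod8$, $\alpha$ has denominator $9$ and $\beta\equiv\frac12-2\alpha$.
\end{itemize}
\end{thm}

The sum vanishes by symmetry in case (a). Apart from these, there are therefore only finitely many subintervals of $[0,1]$ over which the sum can keep its sign, or vanish, throughout some progression. Berndt was mostly concerned with the sums obtained by cutting $[0,p]$ into equal parts, and for these we obtain the following.

\begin{cor}\label{cor2}
Let $k\geq2$. There exist an integer $j$ with $1\leq j\leq k/2$, and a progression on which $S_p(\frac jk)-S_p(\frac{j-1}k)$ is eventually non-negative or eventually non-positive, if and only if
\[
k\in\{2,3,4,5,6,8,10,12,14,15,18,20,24,30,60\}.
\]
\end{cor}

These results come from a more general statement, which says that there are no constraints, linear or otherwise, on the normalized sums beyond the evident ones. Write $\chi_p=\leg\cdot p$. All other characters in this paper are primitive, and a product of characters means the primitive character that induces it.

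\begin{thm}\label{thm3}
Let $\cC$ be a progression, $M\geq1$ and $\varepsilon>0$. Let $\theta_1,\dots,\theta_k$ be irrational numbers such that $1,\theta_\nu,\theta_{\nu'}$ are linearly independent over $\Q$ whenever $\nu\ne\nu'$. Choose real numbers $x_{\nu j}$ for $1\leq\nu\leq k$ and $0\leq j<M$. For each character $\psi$ of conductor dividing $M$ choose a complex number $z_\psi\neq0$, with $z_{\pbar}=\overline{z_\psi}$, and with $z_\psi>0$ if $\psi$ is real. Then, for a positive proportion of $p\in\cC$,
\[
\bigg|\frac{S_p(\theta_\nu+j/M)}{\sqrt p}-x_{\nu j}\bigg|<\varepsilon
\quad\text{and}\quad|L(1,\chi_p\psi)-z_\psi|<\varepsilon\qquad\text{for all }\nu,j,\psi.
\]
\end{thm}

In section \ref{known} we collect the facts that we need about $S_p(\alpha)$. In section \ref{large} we show how the large primes can be used to move several exponential sums with multiplicative coefficients independently of one another. Theorems \ref{thm3} and \ref{thm1} are proved in section \ref{joint}, Theorem \ref{thm2} in section \ref{single}, and the corollaries in section \ref{explicit}.

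\subsection{Earlier work on the sign of $S_p(\alpha)$}
As evidence for a positive answer to his question, Berndt reported a result of Elliott on the denseness of the values of $\arg L(1,\chi)$. Montgomery \cite{Mo}, and more recently Lamzouri \cite{La}, studied the measure of the set of $\alpha$ for which $S_p(\alpha)>0$ when $p$ is given. For fixed $\alpha$, Kalmynin \cite{Ka} found the limiting distribution of $S_p(\alpha)/\sqrt p$. He conjectured that $S_p(\alpha)\geq0$ for more than half of the primes whenever $\alpha\leq\frac12$; we do not estimate our proportions, and this conjecture is not addressed here. Hussain and Lamzouri \cite{HL} proved a functional limit theorem for $S_p(\cdot)/\sqrt p$ and studied the support of the limit.

The part of Theorem \ref{thm3} which concerns only $L$-values is of a familiar kind. The idea of moving several Euler products independently, by treating the primes in different residue classes differently, goes back at least to Davenport and Heilbronn \cite{DH}. We also mention that Dan and Guo \cite{DG} used the character expansion of step functions with rational jumps in a related classification, that of complete systems of dilations.

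\section{Known results on the sums $S_p(\alpha)$}\label{known}

The letter $\ell$ always denotes a prime, and $\e(t)=\e^{2\pi it}$. Put $\delta=-\chi_p(-1)$, which is constant on any progression. Let $w(t)=1-\cos2\pi t$ if $\delta=1$, and $w(t)=\sin2\pi t$ if $\delta=-1$. P\'olya's expansion (see \cite[section 9.4]{MV07}) states that
\begin{equation}\label{polya}
S_p(\alpha)=\frac{\sqrt p}\pi\sum_{n\leq H}\frac{\chi_p(n)w(n\alpha)}n+O\Big(1+\frac{p\log p}H\Big).
\end{equation}
The complete series equals $S_p(\alpha)$ if $\alpha$ is irrational, or rational with denominator prime to $p$. For these $\alpha$ we therefore have $S_p(-\alpha)=\delta S_p(\alpha)$. The series also shows that if $x$ is irrational and $u$ is an integer with $1\leq u<p$, then
\begin{equation}\label{distr}
\chi_p(u)S_p(ux)=\sum_{j=0}^{u-1}\Big(S_p\Big(x+\frac ju\Big)-S_p\Big(\frac ju\Big)\Big).
\end{equation}

\subsection{The value at a rational point}
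For a character $\psi$ of conductor $r$, with Gauss sum $g(\psi)$, and a fraction $a/b$ with $p\nmid b$, define
\begin{equation}\label{defc}
c_\psi\Big(\frac ab\Big):=\frac{\pbar(a)\chi_p(b/r)}{\phi(b)}\prod_{\ell\mid b}\big(1-\chi_p(\ell)\psi(\ell)\big)\quad\text{if }r\mid b,
\end{equation}
and $c_\psi(a/b):=0$ otherwise. Thus $c_\psi(0)$ is $1$ for the trivial character and $0$ for all others. Expansions like the next one are classical. This form, with the contributions of each primitive character collected into one product, follows La Bret\`eche and Granville \cite[section 4.1]{BG}.

\begin{lem}\label{rational}
Let $\omega=1$ if $\delta=1$, and $\omega=i$ if $\delta=-1$. If $p>3$ and $p\nmid b$ then
\begin{equation}\label{ratform}
S_p\Big(\frac ab\Big)=\frac{\omega\sqrt p}\pi\sum_{\psi(-1)=\delta}\Big(c_\psi(0)-c_\psi\Big(\frac ab\Big)\Big)g(\psi)L(1,\chi_p\pbar).
\end{equation}
The contributions of $\psi$ and $\pbar$ are complex conjugates. A real character $\psi$ of conductor $r$ contributes $\delta\,(c_\psi(0)-c_\psi(a/b))\,h(-rp)$.
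\end{lem}

\begin{proof}
Sort the integers $n$ according to $(n,b)=b/d$, and expand the additive character in characters modulo $d$. The character modulo $d$ induced by $\psi$ has Gauss sum $\mu(d/r)\psi(d/r)g(\psi)$. Hence $\sum_n\chi_p(n)\e(an/b)/n$ is the sum, over the $\psi$ with $r\mid b$, of $\pbar(a)g(\psi)L(1,\chi_p\pbar)$ times
\[
\sum_{r\mid d\mid b}\frac{\chi_p(b/d)}{b/d}\,\frac{\mu(d/r)\psi(d/r)}{\phi(d)}\prod_{\ell\mid d}\Big(1-\frac{\chi_p(\ell)\pbar(\ell)}\ell\Big).
\]
This is a product over $\ell^k\|b$. The factor at $\ell$ is $\chi_p(\ell)^{k-j}/\phi(\ell^k)$ if $\ell^j\|r$ with $j\geq1$, and it is $\chi_p(\ell)^k(1-\chi_p(\ell)\psi(\ell))/\phi(\ell^k)$ if $\ell\nmid r$. Therefore
\[
\sum_{n\geq1}\frac{\chi_p(n)\e(an/b)}n=\sum_\psi c_\psi\Big(\frac ab\Big)g(\psi)L(1,\chi_p\pbar),
\]
and \eqref{ratform} follows on taking the part which is even, or odd, in $a$. Next, the conjugate of $\omega g(\psi)$ is $\omega g(\pbar)$. Finally, if $\psi$ is real then $\omega g(\psi)=\delta\sqrt r$ and $L(1,\chi_p\psi)=\pi h(-rp)/\sqrt{rp}$.
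\end{proof}

\subsection{The limiting distribution}
Let $\cC$ be a progression with modulus $m$. Let $X$ be the random completely multiplicative function for which $X(\ell)$ is the common value of the $\chi_p(\ell)$, $p\in\cC$, when $\ell\mid m$, while the other $X(\ell)$ are independent and uniform on $\{\pm1\}$. With $\tau$ the divisor function, we have
\begin{equation}\label{squares}
\sum_{\substack{n_1,n_2>N\\ n_1n_2=\square}}\frac1{n_1n_2}\leq\sum_{k>N}\frac{\tau(k^2)}{k^2}\ll N^{-1/2}.
\end{equation}
So $V(a):=\sum_nX(n)a(n)/n$ converges in $L^2$ for every bounded sequence $a$. The following lemma is essentially in \cite{Ka,HL}; we include the short proof.

\begin{lem}\label{law}
Let $a$ be a bounded sequence with values in $\mathbb C^d$, and choose $p\leq x$ uniformly from $\cC$. Then $\sum_{n\leq x^{2/3}}\chi_p(n)a(n)/n$ converges in distribution to $V(a)$ as $x\to\infty$.
\end{lem}

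\begin{proof}
For the sums truncated at a fixed $N$, this follows from quadratic reciprocity and the prime number theorem for progressions. It therefore suffices to show that the sum over $N<n\leq x^{2/3}$ has mean square $O(N^{-1/2})+o(1)$ over the odd primes $p\leq x$.

For the range $N<n\leq(\log x)^4$ we expand the square, and use \eqref{squares} and the Siegel--Walfisz theorem. For a range contained in $(U,2U]$, with $(\log x)^4\leq U\leq x^{2/3}$, we first extend the sum over $p$ to all odd integers up to $x$. By \eqref{squares} and the P\'olya--Vinogradov inequality, the mean square is
\[
\ll\frac{\log x}x\big(xU^{-1/2}+U\log U\big).
\]
The square roots of these bounds, summed over dyadic $U$, are $o(1)$.
\end{proof}

\section{The effect of the large primes}\label{large}

Let $\mathcal A$ be the algebra of functions $F(n)=\sum_\theta b_\theta\e(n\theta)$ with $\sum_\theta|b_\theta|<\infty$, and let $\mathcal A^*$ be the subspace in which all the frequencies $\theta$ are irrational. Vinogradov proved that $\sum_{\ell\leq y}\e(\ell\theta)=o(\pi(y))$ for each irrational $\theta$. Together with the prime number theorem for progressions, this shows that
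\[
\langle F\rangle:=\lim_{y\to\infty}\frac1{\pi(y)}\sum_{\ell\leq y}F(\ell)
\]
exists for all $F\in\mathcal A$, and vanishes on $\mathcal A^*$. If $\theta'$ is irrational then $\theta+k\theta'$ is rational for at most one integer $k$. By dominated convergence we deduce that
\begin{equation}\label{decay}
\lim_{k\to\infty}\langle F(\cdot)\,G(k\,\cdot)\rangle=0\qquad(F\in\mathcal A,\ G\in\mathcal A^*).
\end{equation}

Montgomery and Vaughan \cite{MV77} observed that an exponential sum with multiplicative coefficients can be made large by correlating the coefficients at large primes with the exponential; see \cite{GL} for logarithmic weights. We need to know the effect of such a choice precisely. It turns out to be additive at irrational frequencies, and multiplicative on characters.

Given a function $t$ and a finite set $\cP$ of primes, let $t_\cP(k)=\prod_{\ell\mid k}t(\ell)$ if $k$ is a product of distinct primes of $\cP$, and $t_\cP(k)=0$ otherwise.

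\begin{prop}\label{steer}
Let $t\in\mathcal A$ take values in $[-1,1]$, and let $T,z,\varepsilon>0$. Given finitely many $G\in\mathcal A^*$ and finitely many characters $\psi$, there is a finite set $\cP$ of primes $>z$, with $\sum_{\ell\in\cP}1/\ell\leq2T$, such that
\[
\bigg|\sum_k\frac{t_\cP(k)G(k)}k-G(1)-T\langle tG\rangle\bigg|<\varepsilon
\quad\text{and}\quad
\bigg|\sum_k\frac{t_\cP(k)\psi(k)}k-\e^{T\langle t\psi\rangle}\bigg|<\varepsilon
\]
for each of them.
\end{prop}

\begin{proof}
Let $J$ be large and $\eta=T/J$. Implied constants may depend on $T$ and on the $G$, but not on $J$. We take $\cP$ to be the union of disjoint blocks $\cP_1,\dots,\cP_J$, where $\cP_j$ is the set of primes in $(Y_j,Y_j^{\exp\eta}]$. By partial summation,
\begin{equation}\label{block}
\sum_{\ell\in\cP_j}\frac{F(\ell)}\ell\longrightarrow\eta\langle F\rangle\qquad\text{as }Y_j\to\infty,\text{ for each fixed }F\in\mathcal A.
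\end{equation}
In particular we may assume that $\sum_{\ell\in\cP_j}1/\ell\leq2\eta$ for each $j$. By \eqref{decay} we can take $Y_1>\max(z,1/\eta)$ so large that $|\langle t(\cdot)G(k\,\cdot)\rangle|\leq\eta$ for all $k>Y_1$.

Put $G_0=G$ and
\[
G_j(n)=\sum_k\frac{t_{\cP_1\cup\dots\cup\cP_j}(k)}k\,G(kn).
\]
The sum of $1/k$ over the $k$ that occur is at most $\e^{2T}$, and all of them except $k=1$ exceed $Y_1$. Hence $G_j\ll1$ and $\langle tG_j\rangle=\langle tG\rangle+O(\eta)$. Separating the $k$ that have no prime factor in $\cP_j$, one such factor, or more than one, we find that
\[
G_j(1)=G_{j-1}(1)+\sum_{\ell\in\cP_j}\frac{t(\ell)G_{j-1}(\ell)}\ell+O(\eta^2).
\]
The function $G_{j-1}$ does not depend on $Y_j$. So if $Y_j$ is large enough in terms of the earlier blocks then \eqref{block} gives
\[
G_j(1)=G_{j-1}(1)+\eta\langle tG\rangle+O(\eta^2).
\]
Summing over $j$ yields $G_J(1)=G(1)+T\langle tG\rangle+O(\eta)$.

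At the same time we can arrange that $\sum_{\ell\in\cP_j}t(\ell)\psi(\ell)/\ell=\eta\langle t\psi\rangle+O(\eta^2)$. Then
\[
\prod_{\ell\in\cP}\Big(1+\frac{t(\ell)\psi(\ell)}\ell\Big)=\exp\big(T\langle t\psi\rangle+O(\eta)\big).
\]
Both estimates follow once $J$ is sufficiently large.
\end{proof}

\section{The joint distribution of the sums}\label{joint}

\subsection{Prescribing the values: Proof of Theorem \ref{thm3}}
Let $v(t)=\cos2\pi t$ if $\delta=1$, and $v(t)=\sin2\pi t$ if $\delta=-1$. Put $a_{\nu j}(n)=v(n(\theta_\nu+j/M))$. For $p\leq x$ we truncate \eqref{polya}, and the series for $L(1,\chi_p\psi)$, at $x^{2/3}$. After normalization the errors are $o(1)$ as $p\to\infty$, in the second case by the P\'olya--Vinogradov inequality. When $\delta=1$, the constant term of $w$ contributes $L(1,\chi_p)$, which is one of the values being prescribed. By Lemma \ref{law} it is therefore enough to show that, for any real numbers $y_{\nu j}$,
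\begin{equation}\label{goal}
\mathbb P\big(|V(a_{\nu j})-y_{\nu j}|<\varepsilon\text{ and }|V(\psi)-z_\psi|<\varepsilon\text{ for all }\nu,j,\psi\big)>0.
\end{equation}

\emph{The small primes.} For a realization $f$ of $X$ and $z\geq mM$, let $f_z(n)$ be the expectation of $X(n)$ given that $X(\ell)=f(\ell)$ for all $\ell\leq z$. This function is multiplicative. For $\ell>z$, $f_z(\ell^k)$ is $1$ or $0$ according as $k$ is even or odd. Hence $\sum_d|f_z(d)|/d<\infty$, and
\[
G^{z}_{\nu j}(n):=\sum_d\frac{f_z(d)}d\,a_{\nu j}(dn)
\]
belongs to $\mathcal A^*$. For almost every $f$, the $G^z_{\nu j}(1)$ tend to limits $g_{\nu j}$ as $z\to\infty$, by the martingale convergence theorem, and the series $\sum_\ell f(\ell)\psi(\ell)/\ell$ converge. Fix one such $f$. Then
\[
L^z_\psi:=\sum_d\frac{f_z(d)\psi(d)}d=\prod_{\ell\leq z}\Big(1-\frac{f(\ell)\psi(\ell)}\ell\Big)^{-1}\prod_{\ell>z}\Big(1-\frac{\psi(\ell)^2}{\ell^2}\Big)^{-1}
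\]
tends to a limit $L_\psi\neq0$. We have $L_{\pbar}=\overline{L_\psi}$, and $L_\psi>0$ for real $\psi$.

\emph{The choice of bias.} Put $B_{\nu j}(n)=\sum_{d\leq M}f(d)a_{\nu j}(dn)/d$. By hypothesis the numbers $\pm d\theta_\nu$, with $d\geq1$, are distinct modulo $\Q$. So for real $\gamma_{\nu j}$, writing $\widehat\gamma_\nu(n)=\sum_j\gamma_{\nu j}\e(nj/M)$, we have
\[
\Big\langle\Big(\sum_{\nu,j}\gamma_{\nu j}B_{\nu j}\Big)^2\Big\rangle
=\frac12\sum_\nu\sum_{d\leq M}\frac{\langle|\widehat\gamma_\nu(d\,\cdot)|^2\rangle}{d^2}
\geq\frac1{2\phi(M)}\sum_\nu\sum_{d\leq M}\frac{|\widehat\gamma_\nu(d)|^2}{d^2}.
\]
This is positive unless every $\gamma_{\nu j}=0$. Thus the Gram matrix of the $B_{\nu j}$ is invertible, and some real linear combination $t_1$ of them satisfies
\[
\langle t_1B_{\nu j}\rangle=y_{\nu j}-g_{\nu j}\qquad\text{for all }\nu,j.
\]
The distinctness of the frequencies also gives $\langle t_1G^z_{\nu j}\rangle=\langle t_1B_{\nu j}\rangle$.

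Next let $t_0=\sum_\psi\log(z_\psi/L_\psi)\pbar$. We take conjugate logarithms for conjugate characters, and real logarithms for real characters, so that $t_0$ is real. Choose $T>\sup|t_0+t_1|$ and put $t=(t_0+t_1)/T$. Since $t_0G^z_{\nu j}$ and $t_1\psi$ lie in $\mathcal A^*$,
\begin{equation}\label{aim}
g_{\nu j}+T\langle tG^z_{\nu j}\rangle=y_{\nu j},\qquad L_\psi\,\e^{T\langle t\psi\rangle}=z_\psi.
\end{equation}
Note that $t$ and $T$ do not depend on $z$.

\emph{The large primes.} Given $z$, let $\cP$ be provided by Proposition \ref{steer} for the $G^z_{\nu j}$ and the $\psi$. Let $\mathbb P'$ be the product measure under which $X(\ell)=f(\ell)$ for $\ell\leq z$, the sign $X(\ell)$ has mean $t(\ell)$ for $\ell\in\cP$, and the remaining signs have mean $0$. Only finitely many coordinates have been altered, so $\mathbb P'$ has a bounded density with respect to $\mathbb P$. We have $\E'X(n)=(f_z*t_\cP)(n)$, and therefore
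\[
\E'V(a_{\nu j})=\sum_k\frac{t_\cP(k)G^z_{\nu j}(k)}k,\qquad
\E'V(\psi)=L^z_\psi\sum_k\frac{t_\cP(k)\psi(k)}k.
\]
Take $z$ large, and then apply Proposition \ref{steer} with a sufficiently small error. By \eqref{aim}, these means are within $\varepsilon/2$ of $y_{\nu j}$ and $z_\psi$.

It remains to bound the variance of $V(a)$ under $\mathbb P'$, where $|a|\leq1$. For $y\geq z$, the conditional expectation of $V(a)$ given the $X(\ell)$ with $\ell\leq y$ has the form $\sum_nX_y(n)a(n)/n$. Here $X_y$ is multiplicative and $\sum_n|X_y(n)|/n\ll\e^{2T}\log y$. When $y$ passes a prime $\ell$, only the terms with $\ell\mid n$ change, so the increment is $\ll\e^{2T}(\log\ell)/\ell$. The increments are orthogonal, and so the variance is
\[
\ll\e^{4T}\sum_{\ell>z}\frac{(\log\ell)^2}{\ell^2}.
\]
This tends to $0$ as $z\to\infty$, uniformly in $\cP$. By Chebyshev's inequality, the event in \eqref{goal} has positive $\mathbb P'$-measure for large $z$. It therefore has positive $\mathbb P$-measure. \qed

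\subsection{Linear forms: Proof of Theorem \ref{thm1}}\label{linear}
Group the irrational numbers among $\alpha_1,\dots,\alpha_s$ according to the line that they span in the $\Q$-vector space $\mathbb R/\Q$. For each line choose $\theta_\nu$ so that all the numbers of that group lie in $\Z\theta_\nu+\Q$. These $\theta_\nu$ satisfy the hypothesis of Theorem \ref{thm3}.

Each irrational $\alpha$ in the list can now be written as $\pm u(\theta_\nu+\rho)$, with $u$ a positive integer and $\rho\in\Q$. By \eqref{distr},
\begin{equation}\label{coset}
S_p(\alpha)=\pm\sum_{j=0}^{u-1}\Big(S_p\Big(\theta_\nu+\rho+\frac ju\Big)-S_p\Big(\frac ju\Big)\Big),
\end{equation}
with a sign that depends on $p$ only through $\delta$ and $\chi_p(u)$. Let $M$ be a common denominator of all the rational numbers that occur here and of the rational numbers in the list, and let $m=8M$. We apply Lemma \ref{rational} at the rational points. If the modulus of $\cC$ is divisible by $m$ then, for all large $p\in\cC$,
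\begin{equation}\label{normal}
\frac{\Lambda_p}{\sqrt p}=\sum_{\nu,j}\gamma_{\nu j}\frac{S_p(\theta_\nu+j/M)}{\sqrt p}+\sum_{\psi(-1)=\delta}\gamma_\psi L(1,\chi_p\psi).
\end{equation}
The coefficients are independent of $p$, the $\gamma_{\nu j}$ are real, and $\gamma_{\pbar}=\overline{\gamma_\psi}$.

Suppose that some $\gamma_{\nu j}\ne0$, or that $\gamma_\psi\ne0$ for some non-real $\psi$, or that two real characters have coefficients of opposite sign. Then $\sum\gamma_{\nu j}x_{\nu j}+\sum\gamma_\psi z_\psi$ takes every real value as $x_{\nu j}$ and $z_\psi$ vary as in Theorem \ref{thm3}, and so (ii) holds. Otherwise \eqref{normal} is a formula of the kind in (i). Clearly (i) and (ii) exclude each other. \qed

\medskip
The admissible points in Theorem \ref{thm3} form an open subset of the real vector space defined by $z_{\pbar}=\overline{z_\psi}$. So the coefficients in \eqref{normal} are unique, even if $M$ is replaced by a multiple. This gives the following criterion.

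\begin{lem}\label{criterion}
The form $\Lambda_p$ has a class number formula on $\cC$ if and only if, in \eqref{normal}, every $\gamma_{\nu j}=0$ and $\gamma_\psi=0$ for every non-real $\psi$. The coefficients in \eqref{cnf} are then unique.
\end{lem}

\section{Sums over a single interval}\label{single}

In this section we prove Theorem \ref{thm2}. Conditions (a)--(h) depend only on $p$ modulo $24$, so in proving that they are necessary we may pass to any subprogression. The denominators in (b)--(h) have no prime factor greater than $7$, so the formulas that we obtain hold throughout $\cC$.

First suppose that $\alpha$ or $\beta$ is irrational. In \eqref{coset}, the rational shifts of $\theta_\nu$ form a coset in $\Q/\Z$ with $u$ elements. The $\gamma_{\nu j}$ can all vanish only if $\alpha$ and $\beta$ give the same $\theta_\nu$ and the same coset. This forces $\beta\equiv\pm\alpha$, hence $\beta\equiv-\alpha$. The sum is then $(\delta-1)S_p(\alpha)$, and Lemma \ref{criterion} leaves exactly case (a).

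From now on $\alpha$ and $\beta$ are rational. By Lemmas \ref{rational} and \ref{criterion}, we must decide when
\begin{equation}\label{equiv}
c_\psi(\alpha)=c_\psi(\beta)\quad\text{for all non-real }\psi\text{ with }\psi(-1)=\delta.
\end{equation}
Call $\psi$ \emph{active} for $b$ if it is non-real, $\psi(-1)=\delta$, its conductor divides $b$, and $\psi(\ell)\neq\chi_p(\ell)$ for every $\ell\mid b$. These are the characters in \eqref{equiv} for which $c_\psi(a/b)\ne0$. The condition at $\ell$ holds automatically if $\psi(\ell)$ is zero or non-real. We write $\xi$ for the character modulo $5$ with $\xi(2)=i$.

\subsection{The active characters}
Let $N_b$ be the least common multiple of the conductors of the characters that are active for $b$, and let $U_b\subset(\Z/b\Z)^*$ be their common kernel. Put $b^*=b/2$ if $b\equiv2\pmod4$, and $b^*=b$ otherwise. Note that $N_b$ divides $b^*$.

\begin{lem}\label{active}
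There is no active character for $b$ if and only if $b\mid24$, or $\delta=1$ and $b\mid10$. For all other $b$ we have $N_b=b^*$ and $U_b=\{1,-\delta\}$, with the following exceptions when $\delta=-1$:
\begin{itemize}
\item $N_b=5$ if $b=15$, $20$ or $30$;
\item $U_b=\{1,\frac b2-1\}$ if $b=16$ or $48$;
\item $U_b=\{1,71\}$ if $5\mid b\mid120$.
\end{itemize}
\end{lem}

\begin{proof}
If $b\mid24$ then all characters modulo $b$ are real. Every other $b$ falls into one of the three cases below. When there is an active character, $-1$ lies in $U_b$ exactly when $\delta=1$. So to prove that $U_b=\{1,-\delta\}$ it suffices to show that $U_b\subset\{\pm1\}$.

\smallskip
\emph{Case 1: $b=qb'$, where $q\geq7$ is an odd prime power and $(q,b')=1$.} Let $\lambda$ generate the characters modulo $q$. It is odd, while $\lambda^2$ is even with kernel $\{\pm1\}$, and both have conductor $q$. Neither $4$ nor $9$ is $\pm1$ modulo $q$. Hence both characters are non-real at $2$, and non-real or zero at $3$.

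For a character $\rho$ of conductor dividing $b'$, choose $\lambda_\rho\in\{\lambda,\lambda^2\}$ so that $\lambda_\rho\rho(-1)=\delta$. We call $\rho$ \emph{good} in each of the following situations.
\begin{itemize}
\item[(A)] $\rho$ is real, and its conductor is divisible by every prime $\geq5$ dividing $b'$. Then $\lambda_\rho\rho$ is active.
\item[(B)] The conductor of $\rho$ is divisible by every odd prime dividing $b'$. Then at least one of $\lambda_\rho\rho$ and $\overline{\lambda_\rho}\rho$ is active, since their values at $2$ are either zero or distinct.
\end{itemize}
Taking $\rho$ of conductor $b'^*$ in (B) shows that $N_b=b^*$. The quotients of good characters generate all characters modulo $b'$. Indeed, in (B) the component at $2$ is arbitrary, and the component at an odd prime is an arbitrary non-trivial character. This suffices except at $3$ when $3\|b'$, and there (A) allows either component.

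Let $u\in U_b$, and suppose first that $u\equiv\sigma\pmod q$ with $\sigma=\pm1$. Every active character takes the same value at $\sigma u$, and $\sigma u\equiv1\pmod q$. So $\rho(\sigma u)$ is the same for all good $\rho$, and therefore $u\equiv\sigma\pmod b$.

In general (A) gives $\lambda^2(u)=\pm1$, so it remains to exclude $u^2\equiv-1\pmod q$. In this event the previous paragraph, applied to $u^2$, gives $u^2\equiv-1\pmod b$. Hence $\delta=1$, $4\nmid b$, and every odd prime factor of $b$ is $1$ modulo $4$. Let $\rho$ be the product of the Legendre symbols modulo the odd primes dividing $b'$; it is even. The characters $\lambda^2\rho$ and $\lambda^4\rho$ take opposite values at $u$, and the first is active. The second is active too unless $\lambda^4(2)$ is real, which means that $16\equiv\pm1\pmod q$, that is, $q=17$.

So $17$ is the only possible choice of $q$, and $b^*=17$ or $85$. If $b^*=17$ then $\lambda^2$ is active and $\lambda^2(u)=-1$. If $b^*=85$ then $\lambda\xi$ and $\lambda\overline\xi$ are active, as their values at $2$ have order $8$, and they take opposite values at $u$. Both possibilities contradict $u\in U_b$.

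\smallskip
\emph{Case 2: $b=2^kb'$, where $k\geq4$ and $b'\mid15$.} A non-real character $\kappa$ of conductor dividing $2^k$ is non-real at $3$ and at $5$, since each of these, together with $-1$, generates the units. Hence $\kappa\rho$ is active whenever it has the right parity and $\rho$, of conductor dividing $b'$, is real or has conductor $b'$. These $\rho$ generate the characters modulo $b'$. There are non-real $\kappa$ of conductor $2^k$ with either parity, so $N_b=b$.

Let $u\in U_b$, and choose $\sigma=\pm1$ so that $v=\sigma u\equiv1\pmod4$. All active characters take the same value $\epsilon=\pm1$ at $v$, namely their value at $\sigma$. Taking $\rho=1$, we see that every non-real character of the cyclic group $\{n\bmod2^k:\ n\equiv1\ (\mathrm{mod}\ 4)\}$ takes the value $\epsilon$ at $v$.

If $\epsilon=1$ then $v\equiv1\pmod{2^k}$. So $\rho(v)=1$ for all the above $\rho$, and $u=\sigma$.

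If $\epsilon=-1$ then $\delta=\sigma=-1$. The square of a faithful character of the cyclic group takes the value $1$ at $v$, so it must be real. Hence $k=4$ and $v\equiv9\pmod{16}$. Now $\kappa(v)=-1$ for all non-real $\kappa$, so again $v\equiv1\pmod{b'}$. If $5\mid b$ this is impossible, as $\xi$ is active and $\xi(v)=1$. Therefore $b=16$ or $48$ and $u=\frac b2-1$. Conversely, this $u$ does lie in $U_b$.

\smallskip
\emph{Case 3: $b=5b'$, where $b'\mid24$.} The non-real characters of parity $\delta$ are the $\xi^{\pm1}\rho$, where $\rho$ is a character modulo $b'$, necessarily real, with $\rho(-1)=-\delta$. All of them are active, because $\xi(2)$ and $\xi(3)$ are non-real.

Suppose that $\delta=1$. There is no odd $\rho$ if $b'\leq2$. Otherwise the odd $\rho$ generate all characters modulo $b'$, and so $N_b=b^*$. If $u\in U_b$ then $\xi(u)$ and all these $\rho(u)$ have a common value $\sigma=\pm1$, whence $u=\sigma$.

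Suppose that $\delta=-1$, so that $\rho$ runs over the even characters. The least common multiple of their conductors is $b'^*$, unless $b'=3,4$ or $6$, when it is $1$. Moreover $u\in U_b$ if and only if $u\equiv1\pmod5$ and $u\equiv\pm1\pmod{b'}$. That is, $u\equiv1$ or $71\pmod b$.
\end{proof}

\subsection{Equal denominators}
If \eqref{equiv} holds then the two denominators have the same active characters. When there are none we obtain (b) and (d), so assume that there are some. If $\alpha$ and $\beta$ have the same denominator $b$ then, by \eqref{defc}, condition \eqref{equiv} says that $\beta\equiv u\alpha$ for some $u\in U_b$. By Lemma \ref{active} this gives (a), (e) and (f).

\subsection{Different denominators}
The two denominators have the same value of $N_b$. By Lemma \ref{active}, either $\delta=-1$ and both lie in $\{5,10,15,20,30\}$, or they are $b$ and $2b$ with $b$ odd. Write $f_\ell=\chi_p(\ell)$.

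In the first case the only active characters are $\xi$ and $\overline\xi$. For $b=5,10,15,20,30$ respectively, $8\xi(a)c_\xi(a/b)$ equals
\[
2,\qquad2(f_2-i),\qquad f_3+i,\qquad1-if_2,\qquad(f_2-i)(f_3+i).
\]
Comparing absolute values leaves the pairs $\{5,30\}$ and $\{15,20\}$. For these, \eqref{equiv} says that $\xi(a')/\xi(a)$ equals $\frac12(f_2-i)(f_3+i)$ and $(1-if_2)/(f_3+i)$, respectively. We have $(f_2,f_3)=(1,1)$, $(-1,-1)$, $(-1,1)$, $(1,-1)$ for $p\equiv1,5,13,17\pmod{24}$, and this gives (g).

In the second case write $\alpha=a/b$ and $\beta=a'/2b$. Then \eqref{equiv} says that
\begin{equation}\label{double}
\psi(a')=\psi(a)f_2\big(1-f_2\psi(2)\big)\quad\text{for every }\psi\text{ that is active for }b.
\end{equation}
In particular $|1-f_2\psi(2)|=1$, so $f_2\psi(2)$ is a primitive sixth root of unity and
\begin{equation}\label{eight}
\psi(8)=-f_2\quad\text{for every }\psi\text{ that is active for }b.
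\end{equation}
This is impossible in Case 3, where $\psi(2)=\pm i$. So we are in Case 1, and (A) gives $\lambda_\rho(8)=\pm1$. Hence $64\equiv\pm1\pmod q$, so that $q=7$, $9$ or $13$. If $q=13$ then $\lambda(8)=\pm i$, so $\lambda_\rho=\lambda^2$. But $\lambda^4(3)$ is non-real, so $\lambda^4\rho$ is active as well as $\lambda^2\rho$, and their values at $8$ are opposite. This contradicts \eqref{eight}.

Therefore $b\mid315$. For $q=7$ or $9$, the character $\lambda^2$ is zero or non-real at each of $3,5,7$. So $\lambda_\rho\rho$ is now active for every real $\rho$ of conductor dividing $b/q$. If $5\mid b$ then $\rho=1$ and $\rho=\leg\cdot5$ contradict \eqref{eight}. If $21\mid b$ we take $q=7$, so that $\lambda(8)=1$, and then $\rho=1$ and $\rho=\leg\cdot3$ contradict \eqref{eight}.

Thus $b=7$ or $9$. The active characters form one conjugate pair, with kernel $\{1,-\delta\}$. Condition \eqref{eight} reads $f_2=-1$ if $b=7$, and $f_2=-\delta$ if $b=9$. When it holds we have $1-f_2\psi(2)=-\psi(4)$, and \eqref{double} becomes $\psi(a')=\psi(32a)$. This says that $\beta\equiv\frac12+16\alpha$, up to sign if $\delta=1$, which gives (c) and (h). The proof of Theorem \ref{thm2} is complete. \qed

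\section{Explicit formulas}\label{explicit}

We continue to write $f_\ell=\chi_p(\ell)$, and put $h_r=h(-rp)$ and $S=S_p$. If $p\equiv3\pmod4$ then Lemma \ref{rational} gives the known formulas
\begin{gather*}
S(\tfrac12)=(2-f_2)h_1,\qquad2S(\tfrac13)=(3-f_3)h_1,\qquad2S(\tfrac14)=(1+f_2)h_1,\\
2S(\tfrac16)=(1+f_2+f_3-f_2f_3)h_1,\\
4S(\tfrac a5)=(5-f_5)h_1-\leg5ah_5,\qquad4S(\tfrac a8)=(5-f_2)h_1-\leg8ah_8,\\
4S(\tfrac a{10})=\big(4-(1-f_2)(1-f_5)\big)h_1-\leg5a(1+f_2)h_5,\\
4S(\tfrac a{12})=\big(4+(1-f_2)(1-f_3)\big)h_1-\leg{12}ah_{12}.
\end{gather*}
In $8S(\frac a{24})$, the coefficients of $h_{12}$ and $h_{24}$ are $-\leg{12}af_2$ and $-\leg{24}a$.

If $p\equiv1\pmod4$ then
\begin{gather*}
S(\tfrac12)=0,\qquad2S(\tfrac13)=h_3,\qquad2S(\tfrac14)=h_4,\qquad2S(\tfrac16)=(1+f_2)h_3,\\
4S(\tfrac a{12})=\leg{-3}a(1+f_2)h_3+\leg{-4}a(1+f_3)h_4.
\end{gather*}
The coefficient of $h_4$ is $\leg{-4}af_2$ in $4S(\frac a8)$, and $\leg{-4}af_2(1+f_3)$ in $8S(\frac a{24})$.

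\subsection{Proof of Corollary \ref{cor1}}
Apply Theorems \ref{thm1} and \ref{thm2} to the interval $[0,\alpha]$. Outside cases (b) and (d), $S(\alpha)$ is negative for a positive proportion of the primes. In those two cases, Theorem \ref{thm1} and Lemma \ref{criterion} give the same conclusion unless all the coefficients are non-negative for every choice of $f_2,f_3,f_5$. The formulas above show that this happens exactly for the stated values of $\alpha$. \qed

\subsection{Proof of Corollary \ref{cor2}}
If the sum keeps its sign on a progression then, by Theorem \ref{thm1}, it has a class number formula on a subprogression. The endpoints lie in $[0,\frac12]$, so (a) does not occur. Their denominators have least common multiple $k$, and can be equal only if $k$ is odd. By Theorem \ref{thm2}, therefore, $k\mid120$ or $k\in\{14,18\}$.

If $k=40$ or $120$ then we are in case (b), and the interval is one of
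\[
(\tfrac1{10},\tfrac18),\qquad(\tfrac38,\tfrac25),\qquad(\tfrac15,\tfrac5{24}),\qquad(\tfrac7{24},\tfrac3{10}).
\]
The coefficient of $h_8$ is negative for the first two, and that of $h_{24}$ is negative for the last two. The coefficient of $h_5$ is positive, except for the first and last intervals when $f_2=-1$. In that event the coefficients of $h_1$ and $h_{12}$, respectively, are positive. So these four sums change sign on every progression.

All the other values of $k$ do occur. For $k=2$ we have Dirichlet's formula. For the other $k\mid24$ take $(0,\frac1k)$ and $p\equiv1\pmod{24}$; then every coefficient is non-negative, by \eqref{defc}. For $k=5,10,15,20,30$ take
\[
(\tfrac15,\tfrac25),\qquad(\tfrac1{10},\tfrac15),\qquad(\tfrac13,\tfrac25),\qquad(\tfrac15,\tfrac14),\qquad(\tfrac16,\tfrac15)
\]
and $p\equiv-1\pmod{120}$; each sum is then a constant multiple of $h_5$. For $k=14$ and $18$ take $(\frac17,\frac3{14})$ and $(\frac7{18},\frac49)$, which fall under (c) and give constant multiples of $h_1$. Finally, for $k=60$ we have $S(\frac1{10})-S(\frac1{12})=\frac14h_{12}$ when $p\equiv11\pmod{120}$. \qed

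\begin{thebibliography}{99}

\bibitem{Be} B.~C. Berndt, \emph{Classical theorems on quadratic residues}, Enseign. Math. (2) \textbf{22} (1976), 261--304.

\bibitem{BC} B.~C. Berndt and S. Chowla, \emph{Zero sums of the Legendre symbol}, Nordisk Mat. Tidskr. \textbf{22} (1974), 5--8.

\bibitem{BG} R. de la Bret\`eche and A. Granville, \emph{Exponential sums with multiplicative coefficients and applications}, Trans. Amer. Math. Soc. \textbf{375} (2022).

\bibitem{DG} H. Dan and K. Guo, \emph{The Beurling--Wintner problem for characteristic functions}, arXiv preprint (2020).

\bibitem{DH} H. Davenport and H. Heilbronn, \emph{On the zeros of certain Dirichlet series}, J. London Math. Soc. \textbf{11} (1936), 181--185.

\bibitem{GL} A. Granville and Y. Lamzouri, \emph{Large values of exponential sums with multiplicative coefficients}, arXiv:2604.02306.

\bibitem{HW} R.~H. Hudson and K.~S. Williams, \emph{Class number formulae of Dirichlet type}, Math. Comp. \textbf{39} (1982), 725--732.

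\bibitem{HL} A. Hussain and Y. Lamzouri, \emph{The limiting distribution of Legendre paths}, J. \'Ec. polytech. Math. \textbf{11} (2024).

\bibitem{JM} W. Johnson and K.~J. Mitchell, \emph{Symmetries for sums of the Legendre symbol}, Pacific J. Math. \textbf{69} (1977), 117--124.

\bibitem{Ka} A. Kalmynin, \emph{Long nonnegative sums of Legendre symbols}, arXiv preprint (2019).

\bibitem{La} Y. Lamzouri, \emph{The distribution of large quadratic character sums and applications}, Algebra Number Theory \textbf{18} (2024), 2091--2131.

\bibitem{Mo} H.~L. Montgomery, \emph{Distribution questions concerning a character sum}, in: Topics in number theory (Debrecen, 1974), North-Holland, 1976, 195--203.

\bibitem{MV77} H.~L. Montgomery and R.~C. Vaughan, \emph{Exponential sums with multiplicative coefficients}, Invent. Math. \textbf{43} (1977), 69--82.

\bibitem{MV07} H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative number theory I. Classical theory}, Cambridge University Press, 2007.

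\end{thebibliography}

\end{document}
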